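\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The fifteenth cohomology group in genus two]{A short proof that the fifteenth cohomology group in genus two is semi-tautological}
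\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradford, Iribar L\'opez, Kretschmer and Larson recently proved that, for all $n$, the group $H^{15}(\Mb_{2,n})$ lies in the semi-tautological extension generated by $H^{11}(\Mb_{1,11})$. We give a short proof that uses no Betti numbers, no relations among decorated graphs and no computer calculation. The main step exchanges the six branch points of a genus two curve with its marked points. For at most twelve marked points the new curve has genus at most five, so the sixth exterior power of its $H^1$ has no primitive part. The one remaining case follows from the vanishing of $H^1$ for $\Sp_4(\zz)$, of which we include a proof.
\end{abstract}

\maketitle

\section{Introduction}

The tautological rings $RH^*(\Mb_{g,n})\subseteq H^*(\Mb_{g,n})$ live in even degrees, so other generators are needed to describe odd cohomology. There is no odd cohomology in degrees below $11$ \cite{AC98,BFP24}, and the first example is $H^{11}(\Mb_{1,11})$, which comes from the cusp form of weight $12$. Following Canning, Larson and Payne \cite{CLP24}, let $S^*_\omega(\Mb_{g,n})\subseteq H^*(\Mb_{g,n})$ be the \emph{semi-tautological extension} generated by this group. It is obtained from the tautological classes and $H^{11}(\Mb_{1,11})$ by repeatedly taking linear combinations and products, permuting markings, pulling back along forgetful maps and pushing forward along gluing maps.

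This extension contains $H^{11}(\Mb_{g,n})$ and $H^{13}(\Mb_{g,n})$ for all $g$ and $n$ \cite{CLP23,CLPW24}. In degree $15$ and genus $1$ it misses the classes coming from the cusp form of weight $16$. The main theorem of Bradford, Iribar L\'opez, Kretschmer and Larson says that nothing is missed in genus $2$.

\begin{theorem}[{\cite[Theorem 1.1]{BIKL26}}]\label{thm:main}
The equality $H^{15}(\Mb_{2,n})=S^{15}_\omega(\Mb_{2,n})$ holds for every $n\geq 0$.
\end{theorem}

The proof in \cite{BIKL26} compares dimensions at $n=14$. The value $\dim H^{13,2}(\Mb_{2,14})=234234$ is taken from Bergstr\"om's tables. A nine-step elimination, with some computer checks, then shows that $239239$ decorated graphs satisfy exactly $5005$ independent relations. This builds on the case $n=12$, which was settled in \cite[Lemma 7.3]{CLP24} by a rank computation with $891$ generators.

We prove instead that the open moduli space has no lowest weight cohomology in the relevant degrees. Let $\cC^n$ be the $n$-th fibre power of the universal curve $\cC\to\M_2$. It contains $\M_{2,n}$ as an open substack.

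\begin{theorem}\label{thm:pure}
Let $k$ be odd, and suppose that $n\leq 13$ or $k\leq 15$. Then $W_kH^k(\cC^n)=0$, and consequently $W_kH^k(\M_{2,n})=0$.
\end{theorem}

Neither bound can be improved, since $W_{17}H^{17}(\M_{2,14})\neq 0$ \cite{FP13}. Theorem \ref{thm:main} follows from Theorem \ref{thm:pure} by the usual induction over the boundary.

The main idea is as follows. A general $n$-pointed curve of genus $2$ determines two sets of points on $\pp^1$: six branch points and the images of the $n$ markings. For $n$ even we can reverse their roles, and obtain a curve $D$ of genus $n/2-1$ with six unordered markings. The classes we must control then have coefficients in $\bigwedge^6H^1(D)$. If $n\leq 12$, this space consists of multiples of the symplectic form. That form is a difference of two diagonal classes, so it vanishes where the six points of $\pp^1$ are distinct.

\begin{remark}
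The only results on the cohomology of moduli of curves that our proof quotes concern genus $0$ and $1$; they are stated in Section \ref{sec:red}. The longer argument of \cite{BIKL26} also produces a basis of $S^{15}_\omega(\Mb_{g,n})$ for $g\geq 2$. We do not recover that basis or the other theorems of that paper.
\end{remark}

\subsection{Outline}
Section \ref{sec:reduction} fixes notation and deduces Theorem \ref{thm:main} from Theorem \ref{thm:pure}. Section \ref{sec:twelve} carries out the exchange of branch points and markings. Section \ref{sec:fourteen} treats degree $15$ with $14$ markings. Section \ref{sec:proof} combines the two to prove Theorem \ref{thm:pure}.

\subsection{Acknowledgements}
The reduction to lowest weight cohomology is that of \cite{CLP24} and \cite[Section 2]{BIKL26}. Studying it through local systems on $\M_2$ and $\cA_2$ is the method of Petersen and Tommasi \cite{PT14,Pet16}; see also \cite[Lemma 3.1]{CLP24}. The argument of Section \ref{sec:twelve} was suggested by a standard manipulation of quadratic character sums, in which quadratic reciprocity is followed by the functional equation. For such sums in connection with hyperelliptic curves, see \cite{Ber09,DP18}. The underlying geometry is the known description of certain double covers of $\pp^d$ as quotients of the $d$-th power of a hyperelliptic curve \cite{SXZ15,XX25}. Lemma \ref{lem:rigid} is classical \cite{BMS67,Rag67}, and the proof we give is in the spirit of Steinberg \cite{Ste85}. The contribution of this note is to apply these ideas to Theorem \ref{thm:main}.

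\subsection{AI disclosure}
This note was written by an AI system.

\section{Reduction of Theorem \ref{thm:main} to Theorem \ref{thm:pure} and strategy}\label{sec:reduction}

\subsection{Notation and conventions}
We work over $\cc$, take cohomology with rational coefficients, and omit Tate twists. For a smooth variety or Deligne--Mumford stack $X$, we write
\[
\PH^k(X)=W_kH^k(X)
\]
and call its elements \emph{pure}. We use two standard consequences of Deligne's theory \cite[Corollaire 3.2.17]{Del71}, \cite[Corollaire 8.2.8]{Del74}. First, restriction to an open subset $U\subseteq X$ is surjective on pure cohomology. Second, suppose that $X\smallsetminus U$ is the image of a proper map $Z\to X$, with $Z$ smooth of pure dimension $\dim X-1$. Then pushforward and restriction give an exact sequence
\begin{equation}\label{eq:exact}
\PH^{k-2}(Z)\longrightarrow \PH^k(X)\longrightarrow \PH^k(U)\longrightarrow 0.
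\end{equation}
If a finite group acts on $X$ preserving $U$, then the surjectivity holds on each isotypic component.

When commuting involutions $\iota_1,\dots,\iota_m$ act on $X$, we write $H^k(X)^-$ for the subspace on which every $\iota_i$ acts by $-1$, and call it the \emph{anti-invariant} part. If a symmetric group $\Sy_d$ acts on this subspace, we write $H^k(X)^{-,\Sy_d}$ for its invariants.

The main example is a smooth proper family $\pi\colon\cF\to B$ of connected double covers of $\pp^1$, with covering involution $\iota$. Let $\iota_i$ act on the $i$-th factor of the fibre power $\cF^m$. Since $\iota$ acts on $R^q\pi_*\qq$ by $(-1)^q$, the anti-invariant part of the Leray spectral sequence of $\cF^m\to B$ has only the row $q=m$. Hence
\begin{equation}\label{eq:leray}
\begin{aligned}
H^k(\cF^m)^-&=H^{k-m}\big(B,(R^1\pi_*\qq)^{\otimes m}\big),\\
H^k(\cF^m)^{-,\Sy_m}&=H^{k-m}\big(B,\textstyle\bigwedge^m R^1\pi_*\qq\big).
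\end{aligned}
\end{equation}
The exterior power appears because classes of degree one anticommute. These identifications respect cup products up to sign.

\subsection{Reduction to pure cohomology}\label{sec:red}
We quote the following two results.
\begin{enumerate}
\item[(a)] The cohomology of $\Mb_{0,n}$ is tautological, and in particular lies in even degrees \cite{Kee92}.
\item[(b)] Let $k\geq 1$. The group $\PH^k(\M_{1,n})$ vanishes if $n<k$. Otherwise it is spanned by the forgetful pullbacks of $\PH^k(\M_{1,k})$, which is the Hodge structure attached to the cusp forms of weight $k+1$ for $\mathrm{SL}_2(\zz)$. This is due to Getzler; see \cite[Proposition 2.2]{CLP24}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:pure}]
We show that $H^k(\Mb_{g,n})=S^k_\omega(\Mb_{g,n})$, first for $g=1$ and $k\leq 13$, and then for $g=2$ and odd $k\leq 15$. In each case we use induction on $n$.

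In both ranges $S^k_\omega(\Mb_{g,n})$ surjects onto $\PH^k(\M_{g,n})$. For $g=1$ this follows from (b), as $12$ is the only weight up to $14$ with a nonzero cusp form. For $g=2$ the target is zero by Theorem \ref{thm:pure}. By \eqref{eq:exact}, it remains to consider pushforwards of classes of degree $k-2$ from
\[
\Mb_{g-1,n+2},\qquad \Mb_{g,n'}\times\Mb_{0,n''}\ \ (n'<n),\qquad \Mb_{1,n'}\times\Mb_{1,n''}\ \ (\text{if }g=2).
\]
Apply the K\"unneth formula. The factors of genus $0$ are tautological and of even degree by (a). The other factors have degree at most $13$, and those of genus $2$ have odd degree. Thus all factors lie in $S^*_\omega$ by the cases already proved, and so does the pushforward.
\end{proof}

\subsection{Strategy for Theorem \ref{thm:pure}}
Let $\V$ be the local system on $\M_2$ with fibres $H^1(C)$. Induction on $n$ will show that only the anti-invariant part $H^{k-n}(\M_2,\V^{\otimes n})$ of $H^k(\cC^n)$ matters. This part vanishes if $n$ is odd or $n>k$. That leaves even $n\leq 12$ and the single pair $(n,k)=(14,15)$, which are the subjects of the next two sections.

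\section{Pure cohomology for \texorpdfstring{$n\leq 12$}{n at most 12}}\label{sec:twelve}

Let $\cU_n\subseteq\cC^n$ be the open substack where no marking is a Weierstrass point and no two markings are equal or conjugate. It is preserved by $\iota_1,\dots,\iota_n$.

\begin{proposition}\label{prop:twelve}
If $n\leq 12$ is even and $k$ is odd, then $\PH^k(\cU_n)^-=0$.
\end{proposition}

\subsection{The cases \texorpdfstring{$n=0$ and $n=2$}{n=0 and n=2}}
The coarse space of $\cU_0=\M_2$ is $\M_{0,6}/\Sy_6$, and $\M_{0,6}$ is open in $\pp^3$. A point of $\cU_2$ can be written as
\[
y^2=x^6+a_1x^5+\dots+a_5x+b^2,
\]
where $p_1=(0,b)$ and $p_2$ is the point at infinity with $y/x^3=1$. This form is unique up to rescaling $x$, so $\cU_2$ is open in the weighted projective stack $\pp(1,2,3,4,5,3)$. Weighted projective spaces have no odd cohomology, so Proposition \ref{prop:twelve} holds in both cases.

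\subsection{Exchanging branch points and markings}
Now let $n\geq 4$ be even. View $\M_{0,n+6}$ as the space of tuples of distinct complex numbers
\[
(x_1,\dots,x_{n-1};\,w_1,\dots,w_6)\qquad\text{with } x_1=0,\ x_2=1,
\]
the remaining point being $x_n=\infty$. Define three finite \'etale covers of $\M_{0,n+6}$ by adjoining square roots:
\begin{align*}
X&:\quad y_i^2=\textstyle\prod_{j}(x_i-w_j)\qquad (1\leq i\leq n-1),\\
Y&:\quad z_j^2=\textstyle\prod_{i<n}(x_i-w_j)\qquad (1\leq j\leq 6),\\
T&:\quad t^2=\textstyle\prod_{i<n}\prod_j(x_i-w_j).
\end{align*}
Each carries the involutions that change the sign of one square root. The group $\Sy_6$ acts on all three: it permutes the $w_j$, permutes the $z_j$ in the same way, and fixes the $x_i$, the $y_i$ and $t$.

\begin{lemma}\label{lem:swap}
For every $k$ there is an injection $\PH^k(\cU_n)^-\hookrightarrow \PH^k(Y)^{-,\Sy_6}$.
\end{lemma}

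\begin{proof}
Let $(C,p_1,\dots,p_n)\in\cU_n$. There is a unique map $x\colon C\to\pp^1$ of degree two sending $p_1,p_2,p_n$ to $0,1,\infty$. Let $w_1,\dots,w_6$ be its branch points. There is a unique rational function $y$ on $C$ with $y^2=\prod_j(x-w_j)$ and $(y/x^3)(p_n)=1$. Recording the coordinates $(x_i,y_i)$ of $p_i$ for $i<n$ identifies $\cU_n$ with $X/\Sy_6$. For $i<n$, the involution $\iota_i$ becomes $y_i\mapsto -y_i$. Hence $\PH^k(\cU_n)^-$ injects into $\PH^k(X)^{-,\Sy_6}$.

The formulas $t=y_1\cdots y_{n-1}$ and $t=z_1\cdots z_6$ define $\Sy_6$-equivariant maps $X\to T\leftarrow Y$. Each is the quotient by the group of even sign changes, and a single sign change induces $t\mapsto -t$. So pullback gives $\Sy_6$-equivariant isomorphisms of mixed Hodge structures
\[
H^k(X)^-\cong H^k(T)^-\cong H^k(Y)^-.\qedhere
\]
\end{proof}

Let $\cD\to\M_{0,n}$ be the family of smooth projective curves with affine equation
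\[
z^2=\prod_{i<n}(x_i-w).
\]
These are double covers of the $w$-line branched at $x_1,\dots,x_{n-1},\infty$, so they have genus $h=n/2-1$. By its definition, $Y$ is the open subset of the fibre power $\cD^6$ on which $w_1,\dots,w_6$ are distinct and are not branch points. This inclusion respects the involutions and the action of $\Sy_6$.

\begin{lemma}\label{lem:lefschetz}
If $n\leq 12$, then the restriction map $H^k(\cD^6)^{-,\Sy_6}\to H^k(Y)$ is zero for every $k$.
\end{lemma}

\begin{proof}
Let $\HH$ be the local system on $\M_{0,n}$ given by $H^1$ of the fibres of $\cD$; it has rank $2h$. Let $\Delta,\Delta'\subset\cD^2$ be the diagonal and the graph of the covering involution, and put $\theta=[\Delta]-[\Delta']$. Each of $\iota_1,\iota_2$ exchanges $\Delta$ and $\Delta'$, while $\Sy_2$ preserves both. Thus, by \eqref{eq:leray},
\[
\theta\in H^2(\cD^2)^{-,\Sy_2}=H^0\big(\M_{0,n},\textstyle\bigwedge^2\HH\big).
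\]
On a fibre, $\theta$ is twice the $H^1\otimes H^1$ component of the diagonal, which is nondegenerate by Poincar\'e duality. The Lefschetz isomorphism for the exterior algebra of a symplectic vector space shows that
\[
\theta^{6-h}\wedge\colon\ \textstyle\bigwedge^{2h-6}\HH\longrightarrow\bigwedge^6\HH
\]
is an isomorphism of local systems (both sides are zero if $h\leq 2$). Since $n\leq 12$, the exponent $6-h$ is at least $1$. Therefore $\theta\wedge\colon\bigwedge^4\HH\to\bigwedge^6\HH$ has a right inverse, and so it is surjective on $H^{k-6}(\M_{0,n},-)$.

By \eqref{eq:leray}, this says that every class in $H^k(\cD^6)^{-,\Sy_6}$ has the form
\[
\sum_{\sigma\in\Sy_6}\sigma^*\big(\pr_{12}^*\theta\cup\pr_{3456}^*\beta\big),\qquad \beta\in H^{k-2}(\cD^4)^{-,\Sy_4}.
\]
On $Y$ we have $w_1\neq w_2$, so $Y$ does not meet $\pr_{12}^{-1}(\Delta\cup\Delta')$, and $\pr_{12}^*\theta$ restricts to zero. As $Y$ is stable under $\Sy_6$, every term of the sum restricts to zero.
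\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twelve} for $n\geq 4$]
Since $Y$ is open in the smooth variety $\cD^6$, the restriction $\PH^k(\cD^6)^{-,\Sy_6}\to\PH^k(Y)^{-,\Sy_6}$ is surjective. It is zero by Lemma \ref{lem:lefschetz}, so its target vanishes. Now apply Lemma \ref{lem:swap}.
\end{proof}

\section{Pure cohomology for \texorpdfstring{$n=14$}{n=14}}\label{sec:fourteen}

The proof of the next proposition uses the classical Lemma \ref{lem:rigid}, which is stated and proved after it.

\begin{proposition}\label{prop:fourteen}
We have $\PH^{15}(\cC^{14})^-=0$.
\end{proposition}

\begin{proof}
Let $\cX\to\cA_2$ be the universal principally polarized abelian surface. The Torelli map $\M_2\to\cA_2$ is an open immersion, the restriction of $\cX$ to $\M_2$ is the universal Jacobian $\cJ$, and $\V$ extends to $\cA_2$ as $H^1$ of the fibres of $\cX$.

Let $\iota_i$ act by $-1$ on the $i$-th factor of $\cX^{14}$. The anti-invariant cohomology of a fibre is $(H^1\oplus H^3)^{\otimes 14}$, and its only part of degree at most $15$ is $(H^1)^{\otimes 14}$. The Leray spectral sequence therefore gives
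\[
H^{15}(\cX^{14})^-=H^1(\cA_2,\V^{\otimes 14}),\qquad H^{15}(\cJ^{14})^-=H^1(\M_2,\V^{\otimes 14}).
\]
The first group is $H^1(\Sp_4(\zz),(\qq^4)^{\otimes 14})$, which vanishes by Lemma \ref{lem:rigid}. Since $\cJ^{14}$ is open in $\cX^{14}$, it follows that $\PH^{15}(\cJ^{14})^-=0$.

The map $\cC\to\cJ$ given by $p\mapsto[p-\iota p]=[2p-K_C]$ intertwines $\iota$ with $-1$. On each fibre it is a translate of twice an Abel--Jacobi map, so it induces an isomorphism on $H^1$. By \eqref{eq:leray}, the pullback $H^{15}(\cJ^{14})^-\to H^{15}(\cC^{14})^-$ is then an isomorphism of mixed Hodge structures, and the proposition follows.
\end{proof}

\begin{lemma}[\cite{BMS67,Rag67}]\label{lem:rigid}
If $E$ is a finite-dimensional algebraic representation of $\Sp_4$, then $H^1(\Sp_4(\zz),E)=0$.
\end{lemma}

\begin{proof}
We may extend scalars to $\cc$. We must split every extension $0\to E\to E'\to\cc\to 0$ of $\Sp_4(\zz)$-modules. Let $\rho$ be the action on $E'$. Let $e_\alpha\in\mathfrak{sp}_4$ be the standard root vectors and $h_\alpha=[e_\alpha,e_{-\alpha}]$ the coroots. The elementary matrices $u_\alpha=\exp(e_\alpha)$ generate $\Sp_4(\zz)$. Each $\rho(u_\alpha)$ is unipotent, so we may set
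\[
L_\alpha=\log\rho(u_\alpha),\qquad K_\alpha=[L_\alpha,L_{-\alpha}].
\]

If $\beta\neq-\alpha$, then $u_\alpha$ and $u_\beta$ lie in the unipotent group $N$ attached to some system of positive roots. The group $\rho(N(\zz))$ is unitriangular in a suitable basis of $E'$. By Mal'cev's theorem, a homomorphism from a lattice in a simply connected nilpotent Lie group to a unitriangular group extends to the Lie group \cite[Theorem 2.11]{Rag72}. The derivative of the extension to $N(\mathbb{R})$ sends $e_\gamma$ to $L_\gamma$ for each positive root $\gamma$. Hence
\begin{equation}\label{eq:brackets}
[L_\alpha,L_\beta]=c_{\alpha\beta}L_{\alpha+\beta}\qquad(\beta\neq-\alpha),
\end{equation}
where $[e_\alpha,e_\beta]=c_{\alpha\beta}e_{\alpha+\beta}$, and the right side is zero if $\alpha+\beta$ is not a root.

For $\beta\neq\pm\alpha$, the Jacobi identity and \eqref{eq:brackets} give
\begin{equation}\label{eq:weights}
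[K_\alpha,L_\beta]=\beta(h_\alpha)L_\beta,
\end{equation}
by the same computation as in $\mathfrak{sp}_4$. Every root of $\mathfrak{sp}_4$ is a sum of two roots not proportional to it. So each of $L_{\pm\alpha}$ is a multiple of a bracket $[L_\gamma,L_\delta]$ with $\gamma,\delta\neq\pm\alpha$, and \eqref{eq:weights} holds for $\beta=\pm\alpha$ as well. It follows that the $K_\alpha$ commute.

These identities include Serre's defining relations for $\mathfrak{sp}_4$ \cite[\S18]{Hum72}. Thus $e_\alpha\mapsto L_\alpha$ makes $E'$ a representation of $\mathfrak{sp}_4$, with $E$ as a subrepresentation. By complete reducibility, $E$ has an invariant complementary line. This line is killed by all the $L_\alpha$, hence fixed by all the $u_\alpha$, and it splits the extension.
\end{proof}

\section{Proof of Theorem \ref{thm:pure}}\label{sec:proof}

We use induction on $n$. The case $n=0$ is part of Proposition \ref{prop:twelve}. Let $n\geq 1$, and let $(n,k)$ satisfy the hypothesis of the theorem. Then so do $(n-1,k)$ and $(n-1,k-2)$, and therefore
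\begin{equation}\label{eq:ind}
\PH^k(\cC^{n-1})=\PH^{k-2}(\cC^{n-1})=0.
\end{equation}
The canonical map on the $i$-th factor makes $\cC^n$ a double cover of a $\pp^1$-bundle over $\cC^{n-1}$, with covering involution $\iota_i$. By the projective bundle formula and \eqref{eq:ind},
\begin{equation}\label{eq:noinv}
\PH^k(\cC^n)^{\iota_i}\cong\PH^k(\cC^{n-1})\oplus\PH^{k-2}(\cC^{n-1})=0\qquad\text{for every } i.
\end{equation}
Hence
\[
\PH^k(\cC^n)=\PH^k(\cC^n)^-\subseteq H^{k-n}(\M_2,\V^{\otimes n}).
\]
There are three cases.

\begin{enumerate}
\item \emph{$n$ is odd.} The hyperelliptic involution is a central automorphism of every point of $\M_2$ and acts on $\V^{\otimes n}$ by $-1$. So this local system has no cohomology.

\item \emph{$n$ is even and $n\geq 14$.} Then $k\leq 15$ by hypothesis. Either $k-n<0$, or $(n,k)=(14,15)$ and Proposition \ref{prop:fourteen} applies.

\item \emph{$n$ is even and $n\leq 12$.} Every class in $\PH^k(\cC^n)$ restricts to zero on $\cU_n$, by Proposition \ref{prop:twelve}. By \eqref{eq:exact}, it is a sum of pushforwards of pure classes of degree $k-2$ from the smooth divisors
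\[
\{p_i=p_j\},\qquad\{p_i=\iota p_j\}\quad(i\neq j),\qquad\{p_i=\iota p_i\}.
\]
Divisors of the first two kinds are isomorphic to $\cC^{n-1}$, and contribute nothing by \eqref{eq:ind}. A divisor of the third kind is fixed pointwise by $\iota_i$. A pure class pushed forward from it is therefore $\iota_i$-invariant, and vanishes by \eqref{eq:noinv}.
\end{enumerate}

In every case $\PH^k(\cC^n)=0$. Since $\M_{2,n}$ is open in $\cC^n$, we also have $\PH^k(\M_{2,n})=0$. This proves Theorem \ref{thm:pure}, and with it Theorem \ref{thm:main}. \qed

\end{document}
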